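\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\diag}{diag}

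\begin{document}
\title{From classical $W$-algebras to constrained KP:\\ a classification of compatible Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinar constructed a local Poisson bracket compatible with the second unconstrained Adler--Gelfand--Dickey bracket of order $r$, and conjectured that the pair is equivalent to the bihamiltonian structure of the constrained KP hierarchy. We prove this for all $r\geq3$ by an explicit polynomial change of variables. We then classify, for every simple Lie algebra $\g$, the polynomial local Poisson brackets of negative degree compatible with the classical $W$-algebra of $\g\oplus\C$. Brackets other than the first Drinfeld--Sokolov bracket exist exactly when $\g$ is classical. They lead to Dubrovin--Frobenius manifolds with rational superpotentials, and the bihamiltonian structures are of topological type exactly in types $A$ and $D$.
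\end{abstract}

{\small\noindent{\bf Mathematics Subject Classification (2020).} 37K10, 37K30, 53D45, 17B80, 17B68.}

\section{Introduction}

Many Dubrovin--Frobenius manifolds arise as dispersionless limits of pairs of compatible local Poisson brackets. The basic example is the Drinfeld--Sokolov pair of a simple Lie algebra $\g$ \cite{DS}. Its second bracket is the classical $W$-algebra of $\g$, and its limit is the polynomial Dubrovin--Frobenius manifold on the orbit space of the Weyl group \cite{DLZ}. For $\gl_r$, the $W$-algebra is the second Adler--Gelfand--Dickey (AGD) bracket $P_2$ on the operators
\begin{equation}\label{LaxA}
A=(D-p_1)\cdots(D-p_r),\qquad D=\frac{d}{dx}.
\end{equation}
Here the first bracket $P_0$, obtained from the shift $A\mapsto A+\lambda$, is degenerate.

Dinar \cite{Din} found a replacement for $P_0$. Let $z^i$ be the restriction of $y\mapsto\frac1i\mathrm{Tr}\,y^i$ to the regular Slodowy slice of $\gl_r$, and put $s^i=z^i$ for $i<r$ and
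\begin{equation}\label{dinar}
s^r=\frac{r-1}{r-1+\alpha r}\,(z^r+\alpha z^1z^{r-1}),\qquad r\alpha^2+2(r-1)\alpha+(r-1)=0.
\end{equation}
He proved that $\mathbb B_1=\Lie_{\partial_{s^{r-1}}}P_2$ is a Poisson bracket compatible with $P_2$, and that the pair gives a logarithmic Dubrovin--Frobenius manifold. For $r=3,4$ he checked that the pair is of topological type and is equivalent to the bihamiltonian structure of the constrained KP hierarchy \cite{OS,Cheng,LZZ}. He conjectured this equivalence for all $r\geq3$. The central invariants of the constrained KP hierarchy were computed by Liu, Zhang and Zhou \cite{LZZ}, and its Dubrovin--Frobenius manifold is realized on orbit spaces in \cite{ALMM,MZ,WZ}.

We prove the conjecture in Theorem \ref{thmKP}. With $J=p_1+\dots+p_r$, the constrained KP Lax operator is obtained from $(D-(1+\alpha)J)^{-1}A$ by the substitution $D\mapsto D-\frac{\alpha}{r-1}J$. This change of variables and its inverse are given by differential polynomials.

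Our main result determines all brackets of this kind. Let $\g$ be any simple Lie algebra, and let $P_2$ be the classical $W$-algebra of $\g\oplus\C$, with $\sigma$ the field of the center. We grade brackets by conformal weight so that $P_2$ has degree zero. For $\gl_r$, the brackets $P_0$ and $\mathbb B_1$ then have degrees $-r$ and $1-r$. We construct analogues of $\mathbb B_1$ in types $B$, $C$ and $D$ (Theorem \ref{thmBCD}), and we compute their central invariants and dispersionless limits (Theorem \ref{thmCI} and Proposition \ref{propFM}). We then prove that \emph{up to a constant factor and a substitution $\sigma\mapsto\pm\sigma+t$, these brackets, $\mathbb B_1$ and the first Drinfeld--Sokolov bracket are the only polynomial local Poisson brackets of negative degree compatible with $P_2$} (Theorem \ref{thmMain}). We assume neither homogeneity, nor nondegeneracy, nor the existence of a dispersionless limit. In particular, Dinar's construction has no analogue for exceptional Lie algebras, and it is essentially unique for $\gl_r$ except when $r=4$. The condition on the degree cannot be dropped (Section \ref{secEnd}).

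Several ingredients come from earlier work. The relation between the \emph{second} constrained KP bracket and a $W$-algebra extended by a current goes back to Huang, Shaw and Yen \cite{HSY}, and the factorization formula we use is that of \cite{KW,Cheng,MR}. What Theorem \ref{thmKP} adds is the identification of the whole pencil. Our computation of central invariants uses the characteristic polynomial as Lorenzoni, Pedroni and Raimondo do \cite{LPR}, and the answer has the form found in \cite{DLZ} for the Drinfeld--Sokolov pairs. The Dubrovin--Frobenius manifolds that appear are known \cite{Du,AK,Ma}. In the classification, we use a Virasoro element to trivialize cocycles as in \cite{BDK}, and we adapt the lower bound of Kamgarpour and Sage \cite{KS} for the irregularity of an adjoint connection. To our knowledge, the dispersive brackets in types $B$, $C$, $D$ and the classification are new.

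Sections \ref{secPB} and \ref{secDS} collect the background. Section \ref{secBH} contains the construction of the brackets and the proof of the conjecture, and Section \ref{secFM} treats their invariants. In Section \ref{secDef} we write any pencil $P_2+\lambda P_1$ as the image of $P_2$ under a change of variables that is polynomial in $\lambda$. In Section \ref{secGr} we bound its growth in $\lambda$, and in Section \ref{secCl} we deduce the classification.

We work over $\C$. A prime denotes the $x$-derivative, a star denotes the formal adjoint, and $\ii=\sqrt{-1}$.

\section{Local Poisson brackets}\label{secPB}

Let $\A$ be the algebra of differential polynomials in $u_0,\dots,u_\ell$. For $f\in\A$, put $f_{u_i}=\sum_m(\partial f/\partial u_i^{(m)})D^m$. A \emph{bivector} is a skew-adjoint matrix $P=(P_{ij})$ over $\A[D]$. It defines the bracket
\[
\{f(x),g(y)\}=P(f,g)\,\delta(x-y),\qquad P(f,g)=\sum_{i,j}f_{u_i}P_{ij}\,g_{u_j}^*.
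\]
It is a \emph{local Poisson bracket} if the Schouten bracket $[P,P]$ vanishes. Two local Poisson brackets $P,R$ are \emph{compatible} if $[P,R]=0$. Thus all our brackets have finite order and polynomial coefficients.

A \emph{vector field} is a derivation of $\A$ commuting with the $x$-derivative. We write $g\,\partial_{u_i}$ for the vector field which sends $u_i$ to $g$ and kills the other generators. The Lie derivative is given by
\[
(\Lie_XP)(f,g)=X(P(f,g))-P(Xf,g)-P(f,Xg).
\]
If $P$ is Poisson, applying $\Lie_X$ to $[P,P]=0$ once and twice gives
\begin{equation}\label{lie}
[P,\Lie_XP]=0,\qquad [\Lie_XP,\Lie_XP]=-[P,\Lie_X^2P].
\end{equation}
Hence $\Lie_XP$ is a Poisson bracket compatible with $P$ whenever $\Lie^2_XP=0$ \cite{Ser}. We write $P\delta H$ for the Hamiltonian vector field of a functional $H$. Contracting an identity $[P,R]=0$ with $\delta H$ gives
\begin{equation}\label{polar}
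\Lie_{P\delta H}R+\Lie_{R\delta H}P=0.
\end{equation}
This remains valid when the density of $H$ depends polynomially on $x$.

Given positive integers $d_i$, we assign the weights $\wt u_i^{(m)}=d_i+m$ and $\wt D=1$. A vector field has \emph{degree} $k$ if it raises weights by $k$. A bivector has \emph{degree} $k$ if $P_{ij}$ has weight $d_i+d_j-1+k$. We say that a bivector has \emph{negative degree} if all its homogeneous components do.

We denote by $\bar f$ and $\bar X$ the restrictions of $f$ and $X$ to constant loops, so that $\overline{Xf}=\bar X\bar f$. The symbol $P(u;\zeta)$ is obtained by restricting $P$ to constant loops and replacing $D$ by $\zeta$. Suppose that two compatible brackets have symbols $P_j(u;\zeta)=\zeta\,\Omega_j(u)+O(\zeta^2)$, $j=1,2$. The pair is \emph{semisimple} if, for generic $u$, the polynomial $\det(\Omega_2-\lambda\Omega_1)$ has $\ell+1$ distinct nonconstant roots $a^i$. These roots are then local coordinates, in which $\Omega_1=\diag(\eta^i)$ and $\Omega_2=\diag(a^i\eta^i)$. The \emph{central invariants} $c_i$ are read from the roots of $\det(P_2-\lambda P_1)(u;\zeta)$, which have the expansions \cite{DLZ,LPR}
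\begin{equation}\label{ci}
\lambda^i=a^i+3\eta^ic_i\,\zeta^2+O(\zeta^4).
\end{equation}
As in \cite{Din}, the pair is \emph{of topological type} if the $c_i$ are equal constants.

\section{Drinfeld--Sokolov reduction}\label{secDS}

Let $\g$ be a simple Lie algebra of rank $\ell$ with a nondegenerate invariant form $(\cdot,\cdot)$. Let $\h$ be a Cartan subalgebra, $\Phi$ the root system, $W$ the Weyl group, and $2=d_1\leq\dots\leq d_\ell=h$ the degrees of $W$. We put $r=\ell+1$ and $d_0=1$. We assume $\ell\geq2$, except in Remark \ref{rankone}.

Fix a regular $\mathfrak{sl}_2$-triple with $[e_0,e_\pm]=\pm e_\pm$ and $[e_+,e_-]=2e_0$. Choose a basis $\gamma_i$ of the centralizer $\g^{e_-}$ with $[e_0,\gamma_i]=(1-d_i)\gamma_i$ and $(e_+,\gamma_1)=1$. The Slodowy slice consists of the elements $e_++\sum_{i\geq1}u_i\gamma_i$, and Kostant's theorem identifies it with $\h/W$. We add a coordinate $u_0=\sigma$ for the center of $\g\oplus\C$, and we write $Q=(\h/W)\times\C$ and $T=u_1$. Let $\W\subset\A$ be the subalgebra of elements independent of $\sigma$.

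The classical $W$-algebra of $\g\oplus\C$ is a local Poisson bracket $P_2$ of degree zero on $\A$, which preserves $\W$. We use the following standard facts \cite{DS,Feh,Din14}.
\begin{enumerate}
\item[(W1)] We have $P_2(\sigma,\sigma)=D$ and $P_2(\sigma,\W)=0$. For some constant $c\neq0$,
\[
P_2(T,T)=cD^3+2TD+T',\qquad P_2(u_i,T)=d_iu_iD+u_i'\quad(i\geq2).
\]
\item[(W2)] The Miura map embeds $\A$ in the differential polynomials on $\h\oplus\C$, and takes $P_2$ to the bracket $\delta_{ij}D$ in orthonormal coordinates. On constant loops it is the quotient map onto $Q$. Thus $P_2(u;\zeta)=\zeta\,\Omega_2+O(\zeta^2)$, where $\Omega_2$ is induced by the Euclidean metric.
\item[(W3)] On $\W$, the bracket $P_2$ is the Dirac reduction of $\nabla=D+\ad(e_++\sum u_i\gamma_i)$. This means the following. Write $\nabla$ as a block matrix from $\g^{e_+}\oplus[e_-,\g]$ to $\g^{e_-}\oplus[e_+,\g]$. Then $P_2|_\W$ is the Schur complement of the block $[e_-,\g]\to[e_+,\g]$.
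\end{enumerate}
The block in (W3) is the isomorphism $\ad e_+$ times a matrix which is unitriangular for the grading by $\ad e_0$. Consequently
\begin{equation}\label{schur}
U\,\nabla\,V=\diag(P_2|_\W,1),
\end{equation}
where $U$ and $V$ are products of constant invertible matrices and unitriangular matrices over $\W[D]$. In particular, if $p\in\h$ lies over $u$, then
\begin{equation}\label{kac}
\det P_2(u;\zeta)=\mathrm{const}\cdot\zeta^r\prod_{\beta\in\Phi}(\zeta+\beta(p)).
\end{equation}

The \emph{first Drinfeld--Sokolov bracket} is $P_0=\Lie_{\partial_{u_\ell}}P_2$. The substitutions $\sigma\mapsto\pm\sigma+t$, $t\in\C$, preserve $P_2$. Rescaling the invariant form only multiplies $P_2$ by a constant, once $\sigma$ is rescaled.

\subsection{Scalar Lax operators}

For classical $\g$, the image of the Miura map has the following description \cite{DS,MoR}. In type $A_\ell$ we use $\gl_r$ with the trace form and diagonal entries $p_1,\dots,p_r$. The coefficients of \eqref{LaxA} generate $\A$, and $J=\sum p_i=\sqrt r\,\sigma$. Let $\tau_\nu$ be the automorphism of pseudodifferential operators which fixes functions and sends $D$ to $D-\nu J$. Then
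\[
\tau_{-1/r}A=D^r+w_2D^{r-2}+\dots+w_r,
\]
and the $w_j$ generate $\W$ freely as a differential algebra.

In types $B_\ell$, $C_\ell$ ($\ell\geq2$) and $D_\ell$ ($\ell\geq3$) we use the form $\frac12\mathrm{Tr}$, for which the usual coordinates $p_1,\dots,p_\ell$ on $\h$ are orthonormal. Put $\epsilon=1,0,-1$ respectively, $n=2\ell+\epsilon$, and
\begin{align*}
A&=(D-p_1)\cdots(D-p_\ell)\,D^\epsilon\,(D+p_\ell)\cdots(D+p_1)\\
&=D^n+\frac12\sum_{j=2,4,\dots,h}\big(w_jD^{n-j}+D^{n-j}\circ w_j\big)+(-1)^\ell\rho\,D^{-1}\circ\rho.
\end{align*}
The last term occurs only in type $D$, where $\bar\rho=p_1\cdots p_\ell$. The $w_j$, together with $\rho$ in type $D$, generate $\W$ freely. In all four types we call these the \emph{Lax generators}. Note that $\wt w_j=j$.

For pseudodifferential operators we write
\[
\langle M,Y\rangle=\int\res(MY)\,dx,\qquad \HH_M(Y)=(MY)_+M-M(YM)_+.
\]

\begin{lemma}[\cite{KW,Cheng,MR}]\label{lemKW}
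Let $M=\prod_a(D-\pi_a)^{\epsilon_a}$, where the $\pi_a$ are independent fields and $\epsilon_a=\pm1$. For an operator $Y$ independent of the fields, put $Y_a=\delta\langle M,Y\rangle/\delta\pi_a$. Then
\[
\langle\HH_M(Y),Z\rangle=\sum_a\epsilon_a\int Y_aZ_a'\,dx.
\]
\end{lemma}

\begin{proof}
The definition gives $\HH_{D-\pi}(Y)=-(\res Y)'$ and
\[
\HH_{MN}(Y)=\HH_M(NY)N+M\HH_N(YM),\qquad \HH_{M^{-1}}(Y)=-M^{-1}\HH_M(M^{-1}YM^{-1})M^{-1}.
\]
Hence $\HH_M(Y)$ is the variation of $M$ under $\delta\pi_a=-\epsilon_aY_a'$. Now pair with $Z$.
\end{proof}

In particular, $P_2$ in type $A$ is the AGD bracket $\langle\HH_A(Y),Z\rangle$, with the sign used in \cite{Din}.

\section{Bihamiltonian structures for classical Lie algebras}\label{secBH}

For each classical type we define an operator $B$, an integer $b$ and an element $g_\circ\in\A$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{type}&B&b&g_\circ\\\hline
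A_\ell&D-(1+\alpha)J&h-1&\pm\ii\sqrt{\ell/r}\;\sigma\\
B_\ell,\ D_\ell&(D-\ii\sigma)D(D+\ii\sigma)&h-2&\sigma^2+2\ii\sigma'\\
C_\ell&(D-\ii\sigma)(D+\ii\sigma)&h-2&\sigma^2+\ii\sigma'
\end{array}
\end{equation}
In the first row, $g_\circ$ is defined by $\tau_{-1/r}B=D+g_\circ$, and the two signs correspond to the two roots $\alpha$ of \eqref{dinar}. In the other rows, $B$ equals $D^3+g_\circ D+\frac12g_\circ'$ and $D^2+g_\circ$. Using $\sigma$ and the Lax generators as coordinates, set
\[
X_\circ=\partial_{w_b}+g_\circ\,\partial_{w_h},\qquad P_1^\circ=\Lie_{X_\circ}P_2.
\]
The vector field $X_\circ$ has degree $-b$ and satisfies
\[
X_\circ A=B,\qquad X_\circ\sigma=0.
\]

\subsection{Relation to the constrained KP hierarchy}

The constrained KP hierarchy with $r$ fields has the Lax operator
\begin{equation}\label{LaxKP}
\LL=D^{r-1}+v_{r-2}D^{r-3}+\dots+v_1+(D-v_{r-1})^{-1}\circ v_r.
\end{equation}
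For functionals with $\delta F=\langle\delta\LL,Y\rangle$ and $\delta G=\langle\delta\LL,Z\rangle$, its two brackets are \cite{LZZ}
\begin{align*}
\{F,G\}_1^{kp}&=\big\langle[\LL,Y_+]-[\LL,Y]_+,\,Z\big\rangle,\\
\{F,G\}_2^{kp}&=\Big\langle\HH_\LL(Z)+\frac1{r-1}[\LL,K_Z],\,Y\Big\rangle,\qquad K_Z'=\res[\LL,Z].
\end{align*}

\begin{theorem}\label{thmKP}
Let $r\geq3$ and $\nu=\alpha/(r-1)$. Then $\partial_{s^{r-1}}=-X_\circ$ and $\Lie_{X_\circ}^2P_2=0$. The formula
\[
\LL=\tau_\nu(B^{-1}A)
\]
defines an isomorphism between $\A$ and the algebra of differential polynomials in $v_1,\dots,v_r$. Under this isomorphism,
\[
\mathbb B_1=\{\cdot,\cdot\}_1^{kp},\qquad P_2=-\{\cdot,\cdot\}_2^{kp}.
\]
\end{theorem}

The minus sign appears because \cite{Din} and \cite{LZZ} take the AGD bracket with opposite signs.

\begin{proof}
A vector field of degree $1-r$ sends each generator to an element of weight at most one. Such an element contains no derivatives, so the vector field is determined by its restriction to constant loops. There we have $A=D^r\exp(-\sum_{i\geq1}z^iD^{-i})$ and $\partial_{s^{r-1}}=\partial_{z^{r-1}}-\alpha z^1\partial_{z^r}$. Since $z^1=J$, we get
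\[
\partial_{s^{r-1}}A=-(D-J)+\alpha J=-B.
\]
Thus $\partial_{s^{r-1}}=-X_\circ$.

Put $\pi_i=p_i+\nu J$ for $1\leq i\leq r$, and $\pi_0=(1+r\nu)J=\pi_1+\dots+\pi_r$. As $1+\alpha+\nu=1+r\nu$, we have
\[
\LL=(D-\pi_0)^{-1}(D-\pi_1)\cdots(D-\pi_r).
\]
Division with remainder shows that $\LL$ has the form \eqref{LaxKP} with $v_{r-1}=\pi_0$. The equation for $\alpha$ reads
\begin{equation}\label{nu}
r\nu^2+2\nu=-\frac1{r-1},
\end{equation}
so $(1+r\nu)^2=-1/(r-1)\neq0$. The inverse change of variables is therefore $J=v_{r-1}/(1+r\nu)$ and $A=\tau_{-\nu}\big((D-v_{r-1})\LL\big)$.

Put $\epsilon_0=-1$ and $\epsilon_a=1$ for $a\geq1$. From (W2) and \eqref{nu} we obtain
\[
P_2(\pi_a,\pi_{a'})=\Big(\epsilon_a\delta_{aa'}-\frac1{r-1}\Big)D,\qquad 0\leq a,a'\leq r.
\]
If all the $\pi_a$ are varied by the same function $\eta'$, then $\LL$ varies by $[\eta,\LL]$. Hence $\sum_aY_a'=-\res[\LL,Y]=-K_Y'$. For the functionals $F=\langle\LL,Y\rangle$ and $G=\langle\LL,Z\rangle$, Lemma \ref{lemKW} now gives
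\[
\{F,G\}_2=\langle\HH_\LL(Y),Z\rangle-\frac1{r-1}\int K_YK_Z'\,dx.
\]
The first term is skew-symmetric in $Y,Z$, and $\langle[\LL,K_Z],Y\rangle=\int K_YK_Z'\,dx$. So the right side is $-\{F,G\}_2^{kp}$.

Finally, $X_\circ\LL=\tau_\nu(B^{-1}B)=1$. Thus $X_\circ F$ and $X_\circ G$ are constants, $X_\circ$ kills $[\LL,Y]$, and
\[
(\Lie_{X_\circ}P_2)(F,G)=\frac{d}{d\lambda}\Big|_{\lambda=0}\langle\HH_{\LL+\lambda}(Y),Z\rangle=\big\langle[\LL,Y]_+-[\LL,Y_+],Z\big\rangle=-\{F,G\}_1^{kp}.
\]
A second application of $X_\circ$ gives zero. The differentials of the functionals $\langle\LL,Y\rangle$ exhaust the cotangent space at each point, so these identities hold for all functionals.
\end{proof}

\subsection{Orthogonal and symplectic Lie algebras}

\begin{theorem}\label{thmBCD}
In types $B_\ell$, $C_\ell$ and $D_\ell$ we have $\Lie_{X_\circ}^2P_2=0$. Hence $P_1^\circ$ is a local Poisson bracket compatible with $P_2$.
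\end{theorem}

\begin{proof}
Since $A^*=(-1)^\epsilon A$, every functional $\langle A,Y\rangle$ is obtained from an operator with $Y^*=-(-1)^\epsilon Y$. We take $Y$ and $Z$ of this kind. Consider
\[
M=(D-\pi_1)\cdots(D-\pi_\ell)(D-\pi_0)^\epsilon(D-\pi_{-\ell})\cdots(D-\pi_{-1}).
\]
The involution $\pi_a\mapsto-\pi_{-a}$ sends $M$ to $(-1)^\epsilon M^*$, so it preserves $\langle M,Y\rangle$. On its fixed locus we have $M=A$, $Y_0=0$, $Y_{-a}=-Y_a$ and $\delta\langle A,Y\rangle/\delta p_a=2Y_a$. Lemma \ref{lemKW} gives the first of the formulas
\[
\{\langle A,Y\rangle,\langle A,Z\rangle\}_2=2\langle\HH_A(Y),Z\rangle,\qquad
\{\langle B,Y\rangle,\langle B,Z\rangle\}_2=-2\langle\HH_B(Y),Z\rangle.
\]
The second follows in the same way, because $B^*=(-1)^\epsilon B$ and $P_2(\ii\sigma,\ii\sigma)=-D$.

If $X_\circ^2F=X_\circ^2G=0$, then
\[
(\Lie^2_{X_\circ}P_2)(F,G)=X_\circ^2\{F,G\}_2-2X_\circ\{X_\circ F,G\}_2-2X_\circ\{F,X_\circ G\}_2+2\{X_\circ F,X_\circ G\}_2.
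\]
Take $F=\langle A,Y\rangle$ and $G=\langle A,Z\rangle$. The middle terms vanish, since $\sigma$ commutes with $\W$. As $\HH_A$ is quadratic in $A$, the first term is $4\langle\HH_B(Y),Z\rangle$, and the last term cancels it. If $F$ or $G$ is instead a functional of $\sigma$ alone, all four terms vanish. The differentials of these functionals span the cotangent space, in type $D$ wherever $\rho\neq0$. The polynomial bivector $\Lie^2_{X_\circ}P_2$ therefore vanishes.
\end{proof}

\section{Central invariants and Dubrovin--Frobenius manifolds}\label{secFM}

The symbol of $P_1^\circ$ is $\zeta\,\Omega_1+O(\zeta^2)$, with $\Omega_1=\Lie_{\bar X_\circ}\Omega_2$. At a constant loop we replace $D$ by $z$ and put $\Lambda=A(z)/B(z)$. In types $A$, $B$ or $C$, and $D$ respectively, $\Lambda$ equals
\[
\frac{\prod_{i=1}^r(z-p_i)}{z-(1+\alpha)J},\qquad
\frac{\prod_{i=1}^\ell(z^2-p_i^2)}{z^2+\sigma^2},\qquad
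\frac{\prod_{i=1}^\ell(z^2-p_i^2)}{z^2(z^2+\sigma^2)}.
\]

\begin{theorem}\label{thmCI}
The pair $(P_2,P_1^\circ)$ is semisimple. In types $A_\ell$ and $D_\ell$ all its central invariants equal $-\frac1{24}$. In types $B_\ell$ and $C_\ell$, exactly $\ell$ of them equal $-\frac1{24}$, and the last one is $-\frac1{12}$ and $-\frac1{48}$ respectively. Thus the pair is of topological type exactly in types $A$ and $D$.
\end{theorem}

\begin{proof}
Since $\Lie^2_{X_\circ}P_2=0$, the bracket $P_2-\lambda P_1^\circ$ is the pullback of $P_2$ under $A\mapsto A-\lambda B$. This map has a unitriangular Jacobian. Let $p(\lambda)\in\h$ lie over $A-\lambda B$. By \eqref{kac},
\begin{equation}\label{char}
\det(P_2-\lambda P_1^\circ)(u;\zeta)=\mathrm{const}\cdot\zeta^r\prod_{\beta\in\Phi}\big(\zeta+\beta(p(\lambda))\big).
\end{equation}
So the roots of $\det(\Omega_2-\lambda\Omega_1)$ are the values of $\lambda$ for which $p(\lambda)$ lies on a root hyperplane. If the fraction $\Lambda$ is reduced, they are its critical values, as a function of $z$ in type $A$ and of $y=z^2$ otherwise. In types $B$ and $C$ one must add the value $\Lambda(0)$, which comes from the hyperplanes $p_i=0$.

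This determinant has degree at most $r$ in $\lambda$, so it suffices to find one point with $r$ distinct roots. The function $y^m+y^{-1}$ has $m+1$ distinct critical values. In types $A$, $B$ or $C$, and $D$ we may therefore take $\Lambda$ equal to
\[
z^\ell+\frac1z,\qquad (y+\sigma^2)^{\ell-1}+\frac1{y+\sigma^2},\qquad y^{\ell-2}+\frac1y+\frac t{y+\sigma^2},
\]
with $\sigma$ generic and $t\neq0$ small. In the last case, write $\Lambda_0$ for the function at $t=0$. The two additional critical values are $\Lambda_0\pm2\sqrt{t\,\partial_y\Lambda_0}+O(t)$, evaluated at $y=-\sigma^2$. The roots $a^i$ are nonconstant because $\bar X_\circ a^i=1$. This proves semisimplicity.

At $\lambda=a^i$ the matrix $\Omega_2-\lambda\Omega_1$ has corank one. The gradients of $W$-invariants at a point of $\h$ are orthogonal to the roots vanishing there. Hence exactly one pair $\pm\beta$ vanishes at $p(a^i)$. The function $\theta(u,\lambda)=\beta(p(\lambda))^2$ is then holomorphic near $\lambda=a^i$, and
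\[
\theta=\kappa\,(a^i-\lambda)+O\big((a^i-\lambda)^2\big),\qquad\kappa=\kappa(u)\neq0.
\]
The metric $\Omega_2-\lambda\Omega_1$ is Euclidean in the coordinates $(p(\lambda),\sigma)$, so
\[
\sum_j\eta^j(a^j-\lambda)(\partial_{a^j}\theta)^2=4(\beta,\beta)\,\theta.
\]
The terms of first order in $a^i-\lambda$ give $\eta^i\kappa=4(\beta,\beta)$. By \eqref{char}, the root $\lambda^i$ solves $\theta=\zeta^2$, so $\lambda^i=a^i-\zeta^2/\kappa+O(\zeta^4)$. Comparison with \eqref{ci} yields
\[
c_i=-\frac1{12(\beta,\beta)}.
\]
The roots $p_i\pm p_j$, $p_i$ and $2p_i$ have squared lengths $2$, $1$ and $4$.
\end{proof}

\begin{example}
Take the brackets for $\gl_3$ listed in \cite[Section 8]{Din}, at a point with $s^1=0$, and put $t=s^2-\lambda$. Then
\[
\zeta^{-3}\det(P_2-\lambda\mathbb B_1)=2\zeta^6-12t\zeta^4+18t^2\zeta^2-8t^3-27(s^3)^2.
\]
Hence $\lambda^i=a^i-\frac34\zeta^2+O(\zeta^4)$. One finds $\eta^i=6$ at such a point, so $c_i=-\frac1{24}$. The value $-\frac18$ reported in \cite{Din} for $r=3,4$ is three times the value in the normalization \eqref{ci}.
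\end{example}

We recall the genus zero case of \cite[Lecture 5]{Du}. Fix $b\geq2$. The rational functions $\Lambda=z^b+O(z^{b-2})$ with finite poles of prescribed orders form a Dubrovin--Frobenius manifold. Its unit vector field generates $\Lambda\mapsto\Lambda+t$, and its Euler vector field generates $\Lambda(z)\mapsto e^t\Lambda(e^{-t/b}z)$. Its flat metric, cubic form and covariant intersection form, evaluated on a tangent vector $\dot\Lambda$, are the sums of the residues of
\begin{equation}\label{residues}
\frac{\dot\Lambda^2}{\Lambda_z}\,dz,\qquad\frac{\dot\Lambda^3}{\Lambda_z}\,dz,\qquad\frac{\dot\Lambda^2}{\Lambda\Lambda_z}\,dz
\end{equation}
at the zeros of $\Lambda_z$.

\begin{proposition}\label{propFM}
On a dense open subset of $Q$, the metrics $\Omega_2$ and $\Omega_1$ are the intersection form and the flat metric of a Dubrovin--Frobenius manifold with unit $\bar X_\circ$ and superpotential $\Lambda$.
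\end{proposition}

\begin{proof}
In type $A$ we translate $z$ so that $\Lambda$ becomes the symbol of $\LL$. This identifies $Q$ locally with one of the manifolds just described. In the other types, $Q$ is locally the fixed locus of the involution $\Lambda(z)\mapsto\Lambda(-z)$ on such a manifold (compare \cite{Ma}). The involution preserves \eqref{residues}, the unit and the Euler vector field. Its fixed locus is therefore linear in flat coordinates and nondegenerate for the metric, and its tangent spaces are subalgebras containing both vector fields. So it inherits the structure, including the covariant intersection form.

Write $\Lambda=\prod(z-\pi_a)^{k_a}$, so that $\sum k_a\pi_a=0$. The last form in \eqref{residues} has residue $k_a\dot\pi_a^2$ at $\pi_a$ and no residue at infinity. The intersection form is thus $-\sum k_a\,d\pi_a^2$. By \eqref{nu} this equals $-\sum dp_i^2$ in type $A$, and it equals $-2(\sum dp_i^2+d\sigma^2)$ in the other types. After a constant rescaling of the flat metric, the contravariant intersection form is $\Omega_2$. The unit is $\bar X_\circ$, so the contravariant flat metric is $\Lie_{\bar X_\circ}\Omega_2=\Omega_1$.
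\end{proof}

\begin{example}
In types $B_2$ and $C_2$, write $\Lambda=z^2+t_1+\frac{t_2}{z-t_3}-\frac{t_2}{z+t_3}$. The residues \eqref{residues} give the logarithmic potential
\[
\mathbb F=\frac1{12}t_1^3+2t_1t_2t_3+\frac23t_2t_3^3+t_2^2\log\frac{t_2}{t_3}.
\]
\end{example}

\section{Deformations of classical $W$-algebras}\label{secDef}

From now on $\g$ is an arbitrary simple Lie algebra.

\begin{lemma}\label{lemH1}
If $Y$ is a homogeneous vector field of degree at most zero and $\Lie_YP_2=0$, then $Y\in\C\,\partial_\sigma$.
\end{lemma}

\begin{proof}
The field $\bar Y$ preserves $\Omega_2$. It lifts to a $W$-invariant Killing field on the regular part of $\h\oplus\C$, and such a field is affine. Its linear part is skew-symmetric and commutes with $W$, so it vanishes by Schur's lemma. Its constant part is $W$-invariant. After subtracting a multiple of $\partial_\sigma$, we may thus assume $\bar Y=0$.

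Now every monomial of $Yu_i$ contains a derivative and has weight at most $d_i$. Hence it involves only generators $u_j$ with $d_j<d_i$. Suppose $Y\neq0$. Let $\widetilde Y$ be its component of lowest polynomial degree in the variables $u_j^{(m)}$, and put $E=((\widetilde Yu_i)_{u_j})$. Then $E$ is nonzero and strictly block triangular, the blocks being indexed by the weights. The terms of lowest polynomial degree in $\Lie_YP_2=0$ give
\[
EC+CE^*=0,\qquad C=P_2|_{u=0}.
\]
By (W3), $C$ is block diagonal, since $D+\ad e_+$ preserves the isotypic components of $\g$ under the $\mathfrak{sl}_2$-triple. So $EC$ and $CE^*$ lie on opposite sides of the diagonal, and $EC=0$. But $C$ is nondegenerate by \eqref{kac}, a contradiction.
\end{proof}

\begin{lemma}\label{lemH2}
Let $R$ be a bivector of degree $-k<0$ with $[P_2,R]=0$. Then $R=\Lie_XP_2$ for a unique vector field $X$ of degree $-k$ with $X\sigma=0$. In particular, $R=0$ if $k>h$.
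\end{lemma}

\begin{proof}
Put $L=T+\frac12\sigma^2$, $H_0=\int L\,dx$ and $H_1=\int xL\,dx$. By (W1), the fields $P_2\delta H_0$ and $P_2\delta H_1$ send $u_i$ to $u_i'$ and to $xu_i'+d_iu_i$. The Lie derivatives of $R$ along them are $0$ and $-kR$. By \eqref{polar},
\[
\Lie_{R\delta H_0}P_2=0,\qquad\Lie_{R\delta H_1}P_2=kR.
\]
The field $R\delta H_0$ has degree $1-k\leq0$, so it equals $t\,\partial_\sigma$ for some $t\in\C$ by Lemma \ref{lemH1}. The two fields $R\delta H_0$ and $R\delta H_1$ are obtained by applying the operators $R(u_i,L)$ to $1$ and to $x$. Hence $R\delta H_1=tx\,\partial_\sigma+kX$, where $X$ has degree $-k$ and does not contain $x$. The field $x\,\partial_\sigma$ preserves $P_2$, as it has the Hamiltonian $\frac12\int x^2\sigma\,dx$. Thus $R=\Lie_XP_2$.

Since $X\sigma$ is a constant, we can make it zero by subtracting a multiple of $\partial_\sigma$. Uniqueness follows from Lemma \ref{lemH1}. There is no nonzero vector field of degree less than $-h$.
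\end{proof}

\begin{proposition}\label{propPhi}
Let $P_1$ be a Poisson bracket of degree $-k<0$ compatible with $P_2$. Put $P_\lambda=P_2+\lambda P_1$ and $\wt\lambda=k$. There is a weight-preserving $\C[\lambda]$-linear automorphism $\phi\equiv\mathrm{id}\pmod\lambda$ of the differential algebra $\A[\lambda]$ such that $\phi\sigma=\sigma$ and
\begin{equation}\label{phi}
P_\lambda(\phi f,\phi g)=\phi\big(P_2(f,g)\big),\qquad f,g\in\A[\lambda].
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $P_2+\lambda^jR_j+\lambda^{j+1}R_{j+1}+\cdots$ is Poisson, with each $R_i$ of degree $-ik$. Then $[P_2,R_j]=0$, so $R_j=\Lie_{X_j}P_2$ as in Lemma \ref{lemH2}. The field $X_j$ lowers weights, so $\exp(-\lambda^jX_j)$ is an automorphism of $\A[\lambda]$. It acts on bivectors by $\exp(-\lambda^j\Lie_{X_j})$, which removes the term of order $j$. We start from $P_\lambda$ and repeat this step. Once $jk>h$, all the remaining terms vanish. We take $\phi=\exp(\lambda X_1)\exp(\lambda^2X_2)\cdots$.
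\end{proof}

\section{Growth in the pencil parameter}\label{secGr}

Let $P_1\neq0$ and $\phi$ be as in Proposition \ref{propPhi}. Then $\phi\neq\mathrm{id}$, and we define coprime positive integers $a,b$ by
\[
\frac ab=\max_{1\leq i\leq\ell}\frac{\deg_\lambda(\phi u_i)}{d_i}.
\]
Let $y_i\in\A$ be the coefficient of $\lambda^{ad_i/b}$ in $\phi u_i$. The $y_i$ are not all zero, and $y_i=0$ unless $b$ divides $d_i$.

Let $K$ be the field of fractions of $\A$, with algebraic closure $\bar K$. Choose $\xi\in\h\otimes\bar K$ over the point $e_++\sum y_i\gamma_i$ of the slice. Then $\xi\neq0$. If $\omega$ is a primitive $b$-th root of unity, $\xi$ and $\omega\xi$ have the same invariants, so $\omega\xi\in W\xi$. We write $N(\xi)$ for the number of roots which do not vanish at $\xi$. The rank of a bivector is taken over the skew field of fractions $K(D)$ of $K[D]$.

\begin{proposition}\label{propIrr}
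We have $\frac ab\,N(\xi)\leq\rank P_1\leq r$.
\end{proposition}

\begin{proof}
Let $F=K((z^{-1}))$, where $z^b=\lambda$ and $z'=0$. For an operator in $F[D]$, let $\deg$ be the largest $z$-degree of its coefficients. Since $K[D]$ has no zero divisors, $\deg$ is additive on products. Thus $-\deg$ extends to a valuation on the skew field $F(D)$. For an invertible matrix $M$ over $F(D)$, let $\Deg M$ be the degree of its Dieudonn\'e determinant \cite{Dieu}. It is additive on products and over the diagonal blocks of a block triangular matrix. It vanishes on unitriangular matrices and on invertible matrices over $K(D)$. We need three more properties.
\begin{enumerate}
\item[(a)] $\Deg M\leq\sum_i\max_j\deg M_{ij}$. To see this, scale the rows so that all entries have degree at most zero. Gaussian elimination with pivots of largest degree preserves this condition.
\item[(b)] If all entries of $M-1$ have negative degree, then $\Deg M=0$. Elimination along the diagonal preserves this condition.
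\item[(c)] If $M$ has entries in $F$, then $\Deg(D+M)\geq0$. By the cyclic vector lemma \cite{Katz}, a conjugation of $D+M$ over $F$ makes $M$ a companion matrix. Elimination then reduces $D+M$ to a single monic operator, whose degree is at least zero.
\end{enumerate}

There is an invertible matrix $G$ over $K(D)$ such that $GP_1$ has only $\rank P_1$ nonzero rows. Applying (a) to $GP_\lambda$ gives
\[
\Deg P_\lambda\leq b\cdot\rank P_1.
\]

For the lower bound, note that $\dd\phi=((\phi u_i)_{u_j})$ is unitriangular, and that \eqref{phi} reads $\dd\phi\,P_\lambda\,\dd\phi^*=\phi(P_2)$. Together with \eqref{schur}, this gives $\Deg P_\lambda=\Deg\phi(\nabla)$. Conjugation by $z^{a\ad e_0}$ turns $\phi(\nabla)$ into $D+M$, where
\[
M=z^a\big(M_0+O(z^{-1})\big),\qquad M_0=\ad\Big(e_++\sum y_i\gamma_i\Big).
\]
The matrix $M_0$ has $N=N(\xi)$ nonzero eigenvalues, counted with multiplicity. After a conjugation over $K$ we may assume $M_0=\diag(M_1,M_2)$, with $M_1$ invertible of size $N$ and $M_2$ nilpotent. Let $M_{ij}$ be the corresponding blocks of $M$. The map $S\mapsto M_2S-SM_1$ is invertible, so the equation
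\[
S'+M_{21}+M_{22}S-SM_{11}-SM_{12}S=0
\]
can be solved order by order with $S=O(z^{-1})$. Conjugation by $\left(\begin{smallmatrix}1&0\\S&1\end{smallmatrix}\right)$ makes $D+M$ block triangular. The first diagonal block is $D+z^a(M_1+O(z^{-1}))$, and it contributes $aN$ by (b). The second block contributes at least zero by (c). Hence $\Deg P_\lambda\geq aN$.
\end{proof}

Kamgarpour and Sage \cite{KS} proved that $N(\xi)\geq\ell b$ for such eigenvectors. We need the list of all cases with $N(\xi)\leq(\ell+1)b$.

\begin{lemma}\label{lemRoots}
Let $0\neq\xi\in\h\otimes\bar K$ satisfy $\omega\xi\in W\xi$, where $\omega$ is a primitive $b$-th root of unity. If $N(\xi)\leq rb$, then one of the following holds.
\begin{enumerate}
\item[(i)] $b=h$ and $N(\xi)=\ell b$.
\item[(ii)] $N(\xi)=rb$, and $\g$ can be identified with a classical Lie algebra so that $b$ is the number in \eqref{table} and $w_b$ is the only Lax generator whose restriction to constant loops does not vanish at $\xi$.
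\end{enumerate}
\end{lemma}

\begin{proof}
Some basic invariant is nonzero at $\xi$, so $b$ divides a degree of $W$. If $b=h$, only the last invariant is nonzero at $\xi$. Then $\xi$ is regular \cite{Kos}, and $N(\xi)=|\Phi|=\ell h$. We now assume $b<h$ and write $N=N(\xi)$.

\emph{Type $A$.} If $b=1$, then $N\geq2(r-1)>r$. So $b\geq2$, and the nonzero coordinates of $\xi$ form $j\geq1$ orbits under multiplication by $\omega$, with $jb\leq r$. At most $(r-jb)(r-jb-1)+jb(j-1)$ roots vanish at $\xi$. Hence
\[
N/b\geq j(2r-jb-j),
\]
with equality exactly when the orbits coincide. If $j=1$, this forces $b=r-1$, and (ii) holds. If $j\geq2$, then $N/b\geq j(r-j)\geq2(r-2)\geq r$. Equality requires $r=4$, $b=2$, and $\xi$ proportional to $(1,1,-1,-1)$ up to order. This is the direction $(1,0,0)$ of $D_3$, so (ii) holds again.

\emph{Types $B$, $C$, $D$.} Put $\chi=0$ in types $B,C$ and $\chi=1$ in type $D$, where we may assume $\ell\geq4$. Let $2m$ be the least common multiple of $2$ and $b$. The nonzero squares $\xi_i^2$ form $j\geq1$ orbits under the $m$-th roots of unity, with $jm\leq\ell$. Of the $2\ell(\ell-\chi)$ roots, at most $2(\ell-jm)(\ell-jm-\chi)+jm(j-1)$ vanish at $\xi$. Hence
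\[
\frac N{2m}\geq j\Big(2\ell-\chi-jm-\frac{j-1}2\Big)\geq\psi(j):=j\Big(\ell-\chi-\frac{j-1}2\Big).
\]
The first inequality is an equality exactly when the orbits coincide. The function $\psi$ is nondecreasing on $\{1,\dots,\ell\}$. If $b$ were odd, we would get $N/b\geq2(\ell-\chi)>r$. So $b=2m$.

If $j=1$, then $N/b=2\ell-\chi-m$. Since $h=2(\ell-\chi)$, this forces $b=h-2$, and (ii) holds. If $j\geq2$, then $N/b\geq\psi(2)=2\ell-2\chi-1\geq r$. Equality requires $\ell=2+2\chi$, $j=2$ and $b=\ell$. Up to $W$ and a scalar, $\xi$ is then $(1,1)$ in rank two, or $(1,1,\ii,\pm\ii)$ in type $D_4$. The isomorphism $B_2\cong C_2$ and the diagram automorphisms of $D_4$ take these to $(1,0)$ and $(1,\ii,0,0)$, up to $W$ and a scalar. These vectors have $j=1$.

\emph{Exceptional types.} Let $w\xi=\omega\xi$ with $w\in W$. The intersection of the root hyperplanes containing $\xi$ is defined over $\mathbb Q$ and is stable under $w$. Its dimension is therefore at least Euler's function $\varphi(b)$. So the roots vanishing at $\xi$ form a parabolic subsystem of rank at most $\ell-\varphi(b)$. In type $E$, parabolic subsystems of ranks $1,\dots,7$ have at most $2,6,12,24,40,72,126$ roots. In $F_4$ the bounds are $2,8,18$, and in $G_2$ the bound is $2$. For the divisors $b<h$ of the degrees, this gives:
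\[
\begin{array}{c|c|c|l}
&r&|\Phi|&\text{lower bound for }N\\\hline
G_2&3&12&10\ (b\leq3)\\
F_4&5&48&30\ (b\leq4),\quad40\ (b=6),\quad48\ (b=8)\\
E_6&7&72&32\ (b\leq4),\quad48\ (b=5,6),\quad66\ (b=8,9)\\
E_7&8&126&54\ (b\leq6),\quad114\ (7\leq b\leq14)\\
E_8&9&240&114\ (b\leq12),\quad234\ (14\leq b\leq24)
\end{array}
\]
In every case $N>rb$.
\end{proof}

By Proposition \ref{propIrr}, the lemma applies to the vector $\xi$ attached to $P_1$. It gives $a\ell\leq\ell+1$, so $a=1$. Therefore, for every homogeneous $f\in\W$,
\begin{equation}\label{growth}
\deg_\lambda(\phi f)\leq\frac{\wt f}{b}.
\end{equation}

\section{Classification of compatible brackets}\label{secCl}

We keep the notation of Section \ref{secGr}, and we write $[\lambda^j]$ for the coefficient of $\lambda^j$.

\begin{lemma}\label{lemConst}
We have $k=b$.
\end{lemma}

\begin{proof}
We first find a generator $v$ of weight $b$ such that $\phi v=v+\lambda f$, where $f\neq0$ is fixed by $\phi$ and is a differential polynomial in $\sigma$ and $T$ alone.

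If $b=2$, we are in case (ii) of Lemma \ref{lemRoots}, and we take $v=T$. Then $f=y_1\neq0$ has weight at most one, so it depends only on $\sigma$.

Let $b\geq3$. Put $n=\ell$ in case (i) and $n=\ell-1$ in case (ii), so that $n\geq2$ and $d_n=b$. In case (ii) for $D_4$ there are two generators of weight $b=4$, and we choose the basis $\gamma_i$ so that $y_2=0$. By \eqref{growth}, $\phi u_j=u_j$ for $j<n$, and $v=u_n$ satisfies $\phi v=v+\lambda f$ with $f=y_n\neq0$. As $f$ has weight $b-k$, it involves only the $u_j$ with $j<n$. For these $j$, the operator $P_2(v,u_j)$ has weight less than $2b$, so its image under $\phi$ has no term in $\lambda^2$. Then \eqref{phi} gives
\begin{equation}\label{orth}
P_1(f,u_j)=0,\qquad j<n.
\end{equation}
In both cases $\rank P_1\geq2\ell-n$ by Proposition \ref{propIrr}. Deleting $\ell+1-n$ rows and as many columns, we see that the matrix $(P_1(u_i,u_j))_{0\leq i,j<n}$ has rank at least $n-2$. Its rows and columns with indices $0$ and $1$ vanish, by (W1) and \eqref{phi}. So the block with $2\leq i,j<n$ is nondegenerate, and \eqref{orth} implies $f_{u_i}=0$ for $i\geq2$.

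It remains to show that $f$ is a constant. Put $S=(bfD+f')f_T^*$, which is zero if $b=2$. We take $[\lambda]$ in \eqref{phi} for the pair $(v,f)$, and $[\lambda^2]$ for the pair $(v,v)$. By (W1) and \eqref{growth}, this gives
\[
P_1(v,f)+P_2(f,f)=S,\qquad P_2(f,f)+P_1(v,f)+P_1(f,v)=0.
\]
Since $P_1(f,v)=-P_1(v,f)^*$, we obtain $P_2(f,f)=S-S^*$, that is,
\begin{equation}\label{scalar}
f_\sigma Df_\sigma^*+f_T\,(cD^3+2TD+T')\,f_T^*=S-S^*.
\end{equation}
Let $m$ be the degree of $f$ as a polynomial in $T,T',T'',\dots$, and let $\hat f$ be its part of degree $m$. The terms of degree $2m$ in \eqref{scalar} give $\hat f_\sigma D\hat f_\sigma^*=0$. So $\hat f$ does not depend on $\sigma$, and if $m=0$ we are done.

Suppose $m>0$. The terms of degree $2m-1$ give
\[
\hat f_T\,(2TD+T')\,\hat f_T^*=\hat S-\hat S^*,\qquad\hat S=(b\hat fD+\hat f')\hat f_T^*.
\]
If $\hat f_T$ has order $j$, the left side has order $2j+1$ and the right side has order at most $j+1$. So $j=0$, and $\hat f$ is a multiple of $T^m$. The coefficients of $D$ now give $2m^2=2bm$, so $m=b$. This contradicts $\wt f<b$.
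\end{proof}

\begin{lemma}\label{lemUnique}
In case (i), $P_1$ is a multiple of $P_0$. In case (ii), $P_1$ is a multiple of $P_1^\circ$, possibly after the substitution $\sigma\mapsto-\sigma$.
\end{lemma}

\begin{proof}
In case (i) we have $k=h$, and the only vector fields of degree $-h$ are the multiples of $\partial_{u_\ell}$.

In case (ii) we use the Lax generators, and write $v=w_b$, $w=w_h$. Since $k=b$, the $y_i$ are constants. For homogeneous $f\in\W$, the coefficient of $\lambda^{\wt f/b}$ in $\phi f$ is then $\bar f(\xi)$. We rescale $P_1$ so that $\bar v(\xi)=1$. As $h\leq2b$, Lemma \ref{lemRoots} and \eqref{growth} give
\[
\phi v=v+\lambda,\qquad\phi w=w+\lambda g,\qquad\wt g=h-b.
\]
The other Lax generators are fixed, except that $\phi\rho=\rho+\lambda\kappa\sigma$ with $\kappa\in\C$ in type $D_3$. By Section \ref{secBH}, $\exp(\lambda X_\circ)$ also has this form and satisfies \eqref{phi} for $P_1^\circ$. We derive equations valid for every such $\phi$, and use $\exp(\lambda X_\circ)$ to identify the constants in them.

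Suppose that $f\in\W$ and $\phi f=f+\lambda q$, where $q$ depends only on $\sigma$. Applying \eqref{phi} to $f-\lambda q$ and taking $[\lambda^2]$, we get
\begin{equation}\label{second}
[\lambda^2]\,\phi\big(P_2(f,f)\big)=-P_2(q,q).
\end{equation}
By (W2), every monomial in an entry of $P_2$ contains $D$ or a derivative. So in an entry of weight $2b+1$, only the monomial $v^2D$ contributes to $[\lambda^2]\phi$. Its contribution does not depend on $g$ or $\kappa$.

In type $A$, $g$ is a multiple of $\sigma$ and $P_2(w,w)$ has weight $2b+1$. So \eqref{second} determines $g$ up to sign, and $g=\pm g_\circ$. In type $D_3$, the same argument with $f=\rho$ determines $\kappa^2$, so $\kappa=0$.

In types $B$, $C$, $D$, write $g=\kappa_1\sigma^2+\kappa_2\sigma'+\kappa_3T$. By (W1) and the Leibniz rule, $P_2(v,T)$ is $bvD+v'$ plus terms whose coefficients have weight less than $b$. Hence $P_1(v,T)=bD$, while $P_1(v,\sigma)=0$. So \eqref{phi} gives
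\[
[\lambda^2]\,\phi\big(P_2(v,w)\big)=P_1(v,g)=\kappa_3bD.
\]
The entry $P_2(v,w)$ has weight $2b+1$. Thus $\kappa_3$ is the same as for $g_\circ$, namely zero.

The entry $P_2(w,w)$ has weight $2b+3$. Only $vwD$, $vw'$ and the monomials divisible by $v^2$ contribute to $[\lambda^2]\phi$, and the latter do not contain $w$. So \eqref{second} with $f=w$ reads
\[
R+\mu_1gD+\mu_2g'=\kappa_2^2D^3-2\kappa_1(2gD+g'),
\]
where $R\in\W[D]$ and $\mu_1,\mu_2\in\C$ do not depend on $g$. Setting $\sigma=0$ determines $\kappa_2^2$. It is the same as for $g_\circ$, so $g\neq0$. The coefficient of $D$ then gives $\kappa_1=-\mu_1/4$. Hence $g=g_\circ(\pm\sigma)$.

In all types, the coefficient of $\lambda$ in $\phi$ is therefore $X_\circ$, up to $\sigma\mapsto-\sigma$.
\end{proof}

Call two brackets \emph{equivalent} if they differ by a nonzero factor and a substitution $\sigma\mapsto\pm\sigma+t$.

\begin{theorem}\label{thmMain}
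Let $\g$ be a simple Lie algebra of rank at least two, and let $P_2$ be the classical $W$-algebra of $\g\oplus\C$. Every nonzero local Poisson bracket of negative degree compatible with $P_2$ is equivalent either to $P_0$, or to the bracket $P_1^\circ$ defined by an identification of $\g$ with a classical Lie algebra. Apart from the class of $P_0$, the number of equivalence classes is
\[
\begin{array}{c|c|c|c}
E_6,\,E_7,\,E_8,\,F_4,\,G_2&A_3\cong D_3,\ \ B_2\cong C_2&D_4&\text{all other types}\\\hline
0&2&3&1
\end{array}
\]
\end{theorem}

\begin{proof}
For homogeneous brackets, the first statement is Lemma \ref{lemUnique}. Let $P_1$ be arbitrary. Each homogeneous component $R$ of $P_1$ satisfies $[P_2,R]=0$, so $P_1=\Lie_XP_2$ with $X\sigma=0$ by Lemma \ref{lemH2}. The component of $P_1$ of highest degree is itself Poisson. Up to equivalence, the highest component of $X$ is thus $\partial_{u_\ell}$ or $X_\circ$. In the first case there are no lower components.

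In the second case, write again $v=w_b$ and $w=w_h$. By weight,
\[
X=X_\circ+(\kappa_0+\kappa_1\sigma)\,\partial_w+\kappa_2\,\partial_\rho,
\]
where $\kappa_1=0$ in type $A$ and the last term occurs only in type $D_3$. In type $A$, a shift of $\sigma$ removes $\kappa_0$. In the other types, a shift removes $\kappa_1$. Then $Z=X-X_\circ$ is a constant field commuting with $X_\circ$, and
\[
\Lie_X^2P_2=2\Lie_ZP_1^\circ+\Lie_Z^2P_2.
\]
By \eqref{lie}, this bivector has zero Schouten bracket with $P_2$. All its components have degree less than $-h$, so it vanishes by Lemma \ref{lemH2}. Consider its component of highest possible degree. If $\kappa_2\neq0$, we get $\Lie_{\partial_\rho}P_1^\circ=0$. If $\kappa_2=0$ and $\kappa_0\neq0$, we get $\Lie_{\partial_w}P_1^\circ=0$.

Both conclusions are false. Indeed, $(-1)^j\bar w_{2j}$ is the $j$-th elementary symmetric function of the $p_i^2$. In type $D_3$ this gives $\Omega_2(d\rho,dw)=-4v\rho$, so $\Omega_1(d\rho,dw)=-4\rho$. In all three types, on setting $\rho=0$ in type $D$, it gives $\Omega_2(dw,dw)=-4vw$, so $\Omega_1(dw,dw)=-4w-4\sigma^2v$. Hence $Z=0$.

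To count the classes, note that the construction of $\phi$ attaches to each class a line $\C\xi$, up to $W$. By Lemma \ref{lemUnique}, the line determines the class. The lines in case (ii) were listed in the proof of Lemma \ref{lemRoots}, and all of them occur by Section \ref{secBH}. There is one for each classical type, two in all for $A_3\cong D_3$ and for $B_2\cong C_2$, and three for $D_4$, spanned by $(1,\ii,0,0)$ and $(1,1,\ii,\pm\ii)$.
\end{proof}

\begin{corollary}
Let $r\geq3$ and $r\neq4$. The local Poisson brackets of negative degree compatible with the second AGD bracket of order $r$ are exactly the linear combinations of $P_0$ and $\mathbb B_1$, for one or the other root $\alpha$ of \eqref{dinar}. For $r=4$ there is exactly one further class, which comes from $\mathfrak{sl}_4\cong\mathfrak{so}_6$ and is also of topological type.
\end{corollary}

\begin{proof}
In type $A$, a shift of $\sigma$ adds an arbitrary multiple of $P_0$ to $\mathbb B_1=-P_1^\circ$, and $\sigma\mapsto-\sigma$ exchanges the two roots $\alpha$. Now apply Theorems \ref{thmMain} and \ref{thmCI}.
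\end{proof}

\begin{corollary}
On the classical $W$-algebra $\W$ of a simple Lie algebra, every compatible local Poisson bracket of negative degree is a multiple of the first Drinfeld--Sokolov bracket.
\end{corollary}

\begin{proof}
Extend the bracket to $\A$ by making $\sigma$ central. The extension is degenerate, whereas $P_1^\circ$ is nondegenerate by Theorem \ref{thmCI}.
\end{proof}

\begin{remark}\label{rankone}
The results of Section \ref{secDef} also hold for $\ell=1$. They leave only the bivectors $\Lie_XP_2$ with $X=(\kappa_0+\kappa_1\sigma)\partial_T$. All of these are Poisson by \eqref{lie}, because $\Lie_X^2P_2=\kappa_1^2P_0$. So for $\gl_2$ there is again one class besides that of $P_0$. It is the class of the bracket for $\gl_2$ in \cite[Section 9]{Din}.
\end{remark}

\section{Conclusion and remarks}\label{secEnd}

We have identified Dinar's bihamiltonian structure with that of the constrained KP hierarchy, and placed it in a complete list for all simple Lie algebras. The list cannot be read from the dispersionless limit. For $2\leq m\leq r-2$, consider the superpotentials $\prod_{i=1}^r(z-\pi_i)/(z-\pi_0)^m$ with $\sum_{i\geq1}\pi_i=m\pi_0$. As in Proposition \ref{propFM}, their intersection form is a multiple of the Euclidean metric after rescaling the central direction, and their unit is a polynomial vector field of degree $m-r$. So they give further polynomial flat pencils containing the metric $\Omega_2$ of $\gl_r$. For $r\geq5$, Theorem \ref{thmMain} shows that none of them comes from a bracket of negative degree compatible with the AGD bracket.

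The theorem is false without the condition on the degree. The simplest example is the bracket whose only nonzero entry is $P_1(\sigma,\sigma)=D^3$. There are also examples which couple $\sigma$ to $\W$, for every $\g$ of rank at least two. The element $L=T+\frac12\sigma^2+\sqrt c\,\sigma'$ satisfies $P_2(L,L)=2LD+L'$. It follows that $f=L^h$ solves \eqref{scalar} with $b=h$, since both sides are skew-adjoint of order one with leading coefficient $2h^2L^{2h-1}$. For $X=f\,\partial_{u_\ell}$, the only entry of $\Lie_X^2P_2$ that can be nonzero is $2(P_2(f,f)-S+S^*)$, and it vanishes. Thus $\Lie_XP_2$ is a nonzero compatible Poisson bracket of degree $h$. We have not classified the compatible brackets of nonnegative degree. That problem contains the classification of the polynomial scalar Hamiltonian operators compatible with $D$.

\end{document}
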